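\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A Short Proof of Effective Prime Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cholak and McCoy proved that every effectively prime decidable model
  is effectively atomic. We give a short proof, by a Henkin
  construction in which each stage is a single search. The same
  argument yields their corollaries on computable isomorphism, on
  uniformity, and on topped models of RCA$_0$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that effectively
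prime models are unique up to computable isomorphism. Classically, one
shows by omitting types that a prime model is atomic, and by a
back-and-forth argument that countable atomic models are unique; see
\cite{CK}. Hirschfeldt, Shore and Slaman \cite{HSS} found that the
first step goes through in RCA$_0$, while the second is equivalent to
ACA$_0$. Cholak and McCoy \cite{CM} obtained an effective uniqueness
theorem by strengthening the first step.

We recall the definitions. Throughout, $T$ is a complete decidable
theory in a computable language $\LL$. A model is \emph{decidable} if
its universe and its elementary diagram are computable. A formula
$\varphi(\vec x)$ is \emph{complete} if, modulo $T$, it implies exactly
one of $\psi$ and $\neg\psi$ for each formula $\psi(\vec x)$.

\begin{defn}[\cite{CM}]
  A decidable model $\A$ of $T$ is called
  \begin{enumerate}
  \item effectively prime if it has a computable elementary embedding
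    into each decidable model of $T$;
  \item effectively atomic if some computable function $h$ assigns to
    each tuple $\vec a$ from $\A$ a complete formula true of $\vec a$.
  \end{enumerate}
\end{defn}

The following results of Cholak and McCoy are proved in
Section~\ref{proofsec}.

\begin{thm}[Effectively Prime $\Rightarrow$ Effectively Atomic]
  \label{Main}
  For each decidable $\A\models T$ there is a decidable $\M\models T$
  with the following property: if $\A$ has a computable elementary
  embedding into $\M$, then $\A$ is effectively atomic.
\end{thm}

\begin{cor}[Effective Prime Uniqueness]\label{unique}
  Any two effectively prime models of $T$ are computably isomorphic.
\end{cor}

\begin{cor}\label{uniform}
  From a code for a decidable model $\A$ and its language, one can
  compute a sequence of indices of partial computable functions such
  that, if $\A$ is effectively prime, one of these functions witnesses
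  that $\A$ is effectively atomic.
\end{cor}

There are two older results of a similar kind. Nurtazin \cite{N}
showed that a decidable model is computably isomorphic to all of its
decidable copies exactly when it becomes effectively atomic after
finitely many elements are named. Millar \cite{Mi} used effective
Henkin constructions to omit computable nonprincipal types. We use
neither result.

The only earlier proof of Theorem~\ref{Main} that we know is the one
in \cite{CM}, and we owe to it the overall plan. One builds $\M$ by a
Henkin construction while trying to defeat each potential embedding.
If an embedding survives, then from some stage on nothing new is said
about the constants already in its range. Quantifying out the other
constants then gives complete formulas. In \cite{CM} the sentences of
the diagram are chosen by a looping algorithm of ten steps, and the
fact that nothing new is said is extracted from that algorithm by a
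long induction with several cases.

Our observation is that no such algorithm is needed. Saying nothing new
about given constants is a decidable property of an extension, so we
can demand it and search. That the search halts is a \emph{noneffective}
triviality: defeat the first potential embedding that can still be
defeated, and there is nothing new to say about the ranges of the
earlier ones (Lemma~\ref{halts}). This replaces both the algorithm and
its analysis. We also dispense with stagewise approximations to $h$,
with their initialization, and with any special provision for finite
models. What remains of the priority method is that each index is
cancelled at most once, as in Friedberg's splitting theorem \cite{F}.

\section{Proof of Theorem~\ref{Main} and the Corollaries}
\label{proofsec}

\subsection{Conventions}

We use the usual effective Henkin construction; see \cite{H}. Let
$C=\{c_0,c_1,\dots\}$ be a set of new constants. For
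$\LL\cup C$-formulas, write $\alpha\vdash_T\beta$ for
$T\vdash\alpha\to\beta$. This relation is decidable, since the new
constants can be replaced by variables. A \emph{condition} is an
$\LL\cup C$-sentence consistent with $T$. An \emph{extension} of a
condition $\theta$ is a condition $\theta'$ with
$\theta'\vdash_T\theta$. The letter $\psi$ always denotes an
$\LL$-formula.

List effectively as $\varphi_0,\varphi_1,\dots$ the
$\LL\cup C$-formulas with at most $x$ free, sentences included. A
condition $\theta$ \emph{settles} $\varphi_s$ if
$\theta\vdash_T\neg\exists x\,\varphi_s(x)$ or
$\theta\vdash_T\varphi_s(c)$ for some $c\in C$. Every condition
$\theta$ has an extension settling $\varphi_s$, namely $\theta$ itself
or $\theta\wedge\varphi_s(c)$ for a fresh $c$.

Suppose that $(\theta_s)$ is a computable sequence of conditions in
which $\theta_{s+1}$ extends $\theta_s$ and settles $\varphi_s$. The
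consequences of $T\cup\{\theta_s:s\in\omega\}$ form a complete
consistent theory with witnesses in $C$. This theory is c.e., hence
decidable. Its canonical model gives a decidable $\M\models T$, with
elements named by the constants, such that for all $\psi$ and all
tuples $\vec c$ from $C$,
\begin{equation}\label{truth}
  \M\models\psi(\vec c)\iff
  \theta_s\vdash_T\psi(\vec c)\text{ for some }s.
\end{equation}
We identify each element of $\M$ with the first constant naming it.

Let $\Phi_0,\Phi_1,\dots$ be the standard list of partial computable
functions from $\A$ to $C$. It includes every computable map from $\A$
to $\M$. Let $\vec a_{e,s}$ list the elements of $\A$ below $s$ on
which $\Phi_e$ halts within $s$ steps, and put
$\vec c_{e,s}=\Phi_e(\vec a_{e,s})$.

\subsection{Conservative extensions}

Let $\theta$ be a condition and $\vec c$ a tuple from $C$, possibly
with repetitions. In $\theta\wedge\vec x=\vec c$, replace the constants
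from $C$ by distinct new variables and quantify these existentially.
Call the resulting $\LL$-formula $\theta[\vec c]$. It says of $\vec x$
that the constants can be interpreted so that $\theta$ holds and
$\vec c$ names $\vec x$. Hence, for all $\psi$,
\begin{equation}\label{proj}
  \theta\vdash_T\psi(\vec c)\iff\theta[\vec c]\vdash_T\psi(\vec x).
\end{equation}

\begin{defn}
  An extension $\theta'$ of $\theta$ is conservative over $\theta$ at
  $\vec c$ if, for all $\psi$, $\theta'\vdash_T\psi(\vec c)$ implies
  $\theta\vdash_T\psi(\vec c)$.
\end{defn}

By \eqref{proj}, this holds exactly when
$\theta[\vec c]\vdash_T\theta'[\vec c]$. So it is decidable.

\subsection{Construction}

Let $\theta_0$ be $c_0=c_0$. At stage $s$, call an index $e$
\emph{active} if $e<s$ and $e$ has not yet been cancelled. Search for a
condition $\theta$ and a number $k\le s$ such that
\begin{enumerate}
\item[(a)] $\theta$ extends $\theta_s$ and settles $\varphi_s$;
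\item[(b)] $\theta$ is conservative over $\theta_s$ at $\vec c_{e,s}$
  for every active $e<k$;
\item[(c)] if $k<s$, then $k$ is active and there is a $\psi$ with
  $\A\models\psi(\vec a_{k,s})$ and
  $\theta\vdash_T\neg\psi(\vec c_{k,s})$.
\end{enumerate}
These properties are c.e., so the search is effective. For the first
pair found, put $\theta_{s+1}=\theta$, and cancel $k$ if $k<s$.

\subsection{Verification}

\begin{lem}\label{halts}
  The search at each stage $s$ halts.
\end{lem}

\begin{proof}
  Call an active index $e$ \emph{vulnerable} if there is a $\psi$ with
  $\A\models\psi(\vec a_{e,s})$ and
  $\theta_s\nvdash_T\psi(\vec c_{e,s})$. If $e$ is active and not
  vulnerable, then $\theta_s$ already proves or refutes each sentence
  $\psi(\vec c_{e,s})$. In that case \emph{every} extension of
  $\theta_s$, being consistent, is conservative over $\theta_s$ at
  $\vec c_{e,s}$.

  If no index is vulnerable, take $k=s$ and any $\theta$ satisfying
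  (a). Otherwise let $k$ be the least vulnerable index, with witness
  $\psi$, and let $\theta$ be an extension of the condition
  $\theta_s\wedge\neg\psi(\vec c_{k,s})$ that settles $\varphi_s$. In
  both cases (a) and (c) hold by choice, and (b) holds because no index
  below $k$ is vulnerable.
\end{proof}

The search may well return a different pair from the one in this proof;
any pair will do. Thus $(\theta_s)$ is computable and determines a
decidable $\M\models T$. The next lemma finishes the proof of
Theorem~\ref{Main}.

\begin{lem}\label{atomic}
  If $\Phi_e$ is an elementary embedding of $\A$ into $\M$, then $\A$
  is effectively atomic.
\end{lem}

\begin{proof}
  By (c) and \eqref{truth}, $e$ is never cancelled. Each index is
  cancelled at most once, so we may fix $r>e$ such that no index below
  $e$ is cancelled at any stage $t\ge r$. At each such stage $e$ is
  active and the chosen $k$ exceeds $e$. By (b), $\theta_{t+1}$ is
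  conservative over $\theta_t$ at $\vec c_{e,t}$ for all $t\ge r$.

  Given a tuple $\vec a$ from $\A$, find the least $s\ge r$ such that
  all entries of $\vec a$ occur in $\vec a_{e,s}$. Put
  $\vec c=\Phi_e(\vec a)$ and
  \[
    h(\vec a)=\theta_s[\vec c].
  \]
  Then $h$ is total and computable. For $t\ge s$ the entries of
  $\vec c$ occur in $\vec c_{e,t}$, so $\theta_{t+1}$ is conservative
  over $\theta_t$ at $\vec c$. Therefore, for every $\psi(\vec x)$,
  \begin{align*}
    \A\models\psi(\vec a)
    &\iff \M\models\psi(\vec c)
      &&\text{since $\Phi_e$ is elementary}\\
    &\iff \theta_t\vdash_T\psi(\vec c)\text{ for some }t\ge s
      &&\text{by \eqref{truth}}\\
    &\iff \theta_s\vdash_T\psi(\vec c)
      &&\text{by conservativity}\\
    &\iff h(\vec a)\vdash_T\psi(\vec x)
      &&\text{by \eqref{proj}.}
  \end{align*}
  So $h(\vec a)$ implies exactly one of $\psi$ and $\neg\psi$, that is,
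  it is complete. Taking $\psi$ to be $h(\vec a)$ shows that it is true
  of $\vec a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
  Let $\A$ and $\B$ be effectively prime. By Theorem~\ref{Main} they
  are effectively atomic, say via $h_\A$ and $h_\B$. We run the usual
  back-and-forth argument, starting from the empty tuples. Suppose that
  $\vec a$ in $\A$ and $\vec b$ in $\B$ have the same type, and let
  $a\in\A$. If $\chi=h_\A(\vec a,a)$, then
  $\B\models\exists y\,\chi(\vec b,y)$, so a search finds $b$ with
  $\B\models\chi(\vec b,b)$. As $\chi$ is complete, $(\vec a,a)$ and
  $(\vec b,b)$ have the same type. Alternating this step with the
  symmetric one, along enumerations of the two universes, gives a
  computable isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
  The elementary diagram of $\A$ decides $T$, so the construction is
  uniform in a code for $\A$. The procedure for $h$ in
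  Lemma~\ref{atomic} depends only on this code and the pair $(e,r)$.
  List these procedures for all pairs.
\end{proof}

\section{A Consequence in Reverse Mathematics}

A model of RCA$_0$ is \emph{topped} if one of its sets computes all the
others. Inside a model of RCA$_0$, theories are taken to be deductively
closed and structures come with their elementary diagrams. There,
``effectively prime'' and ``effectively atomic'' mean that the required
embeddings, respectively the function $h$, exist in the model. The
following result is also from \cite{CM}. With the present construction
the induction it requires is easy to locate.

\begin{cor}
  In every topped model of RCA$_0$, standard or not, effectively prime
  structures are effectively atomic.
\end{cor}

\begin{proof}
  Carry out Section~\ref{proofsec} inside the model, relative to a top
  set $X$. The list $(\Phi^X_e)$ then includes every map from $\A$ to
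  $C$ in the model. The passage from a complete theory with witnesses
  to its canonical model is available in RCA$_0$
  \cite[Section~II.8]{S}. Beyond this and elementary facts about
  provability, induction is used in four places.

  Vulnerability is $\Sigma^0_1$, so the least vulnerable index in
  Lemma~\ref{halts} is given by the $\Sigma^0_1$ least number
  principle. That the first $s$ stages halt is a $\Sigma^0_1$
  statement, so it holds for all $s$ by Lemma~\ref{halts} and
  $\Sigma^0_1$ induction. In Lemma~\ref{atomic}, the indices below $e$
  that are ever cancelled form a finite set by bounded $\Sigma^0_1$
  comprehension, and $\Sigma^0_1$ bounding then gives $r$. Finally, the
  passage from $\theta_t\vdash_T\psi(\vec c)$ to
  $\theta_s\vdash_T\psi(\vec c)$ is a $\Delta^0_1$ induction. All of
  these principles are provable in RCA$_0$; see \cite[Section~II.3]{S}.
  The sequence $(\theta_s)$ and the function $h$ exist by $\Delta^0_1$
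  comprehension.
\end{proof}

The word ``topped'' cannot simply be dropped. By an observation of
Belanger reported in \cite{CM}, the implication fails in every Scott
set that is not closed under the Turing jump.

\end{document}
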